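# Coverage of adaptive Gaussian process credible intervals without inflation or a tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pointwise credible intervals of a Gaussian process posterior in nonparametric regression, in any dimension, when the hyperparameters of a Matérn-type prior are chosen by marginal likelihood or given a hyperprior. We show that these intervals, without any enlargement, asymptotically cover the true function at no less than the nominal fraction of the design points. The only requirement on the function is that its derivatives of a given order change sign rarely compared with the resolution of the fit. No norm bound, global continuity or self-similarity is needed. In particular, coverage is uniform over all semialgebraic functions of given complexity and all neural networks of given architecture. We also show that the permitted number of sign changes is of the best possible order.

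## 1. Introduction and main result

Suppose that we observe
$$Y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
at known points $x_i\in[0,1]^d$, which may change with $n$. The errors are independent and standard normal, and $f$ is an arbitrary real function. A common analysis gives $f$ a Gaussian process prior $\sqrt c\,W^\theta$, lets the data determine $\lambda=(c,\theta)$, and reports a credible interval at every point. Wahba [21] and Nychka [11] proposed to read such intervals *across the function*: intervals of level 95% should contain the true curve at about 95% of the design points. We ask when the intervals, exactly as they are computed, achieve at least this.

Let $U_\theta$ be the covariance matrix of $W^\theta$ at the design points. Given $\lambda$, the posterior distribution of $\vec f=(f(x_1),\dots,f(x_n))^T$ is
$$\mathcal N_n(S_\lambda Y,S_\lambda),\qquad S_\lambda=cU_\theta(I+cU_\theta)^{-1}.$$
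Up to a constant, minus twice the log marginal likelihood is
$$L_n(\lambda)=\log\det(I+cU_\theta)+Y^T(I+cU_\theta)^{-1}Y .$$
We let $\lambda$ range over $\Lambda_n=[c_n,\infty)\times\Theta$, for any given $c_n\ge(\log n)/n$, and consider two methods.

In the *empirical Bayes* method, $\hat\lambda=(\hat c,\hat\theta)$ is any point such that $\hat c$ is a local minimiser of $L_n(\cdot,\hat\theta)$ on $[c_n,\infty)$. This includes the maximum likelihood estimator. We write $\hat\Pi$ for the point mass at $\hat\lambda$.

In the *hierarchical Bayes* method, $\theta$ has an arbitrary prior. Independently, $c$ has a positive, continuously differentiable density $\pi$ on $[c_n,\infty)$ with $c\pi'(c)/\pi(c)\ge-\kappa$, for a fixed $\kappa>0$. Truncated inverse Gamma priors on $c$ and truncated Cauchy priors on $\sqrt c$ qualify. Here $\hat\Pi$ denotes the posterior distribution of $\lambda$.

In both cases the posterior distribution of $f(x_i)$ is $\int\mathcal N\big((S_\lambda Y)_i,(S_\lambda)_{ii}\big)\,d\hat\Pi(\lambda)$. Let $\hat C_i(\alpha)$ be the closed interval between its $\alpha/2$- and $(1-\alpha/2)$-quantiles, and define the *coverage fraction*
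$$\operatorname{CF}_n(f,\alpha)=\frac1n\#\{i: f(x_i)\in\hat C_i(\alpha)\}.$$

Intervals of fully adaptive length cannot control this fraction over a whole Hölder ball [3], so some functions must be excluded. The closest earlier result is due to Sniekers and van der Vaart [16, Corollary 4]. They assume that the coefficients of $\vec f$ in the eigenbasis of the prior satisfy a polished tail condition, a notion from [18] related to the self-similarity of [8]. They show that a prescribed fraction is then covered once the intervals are inflated by a sufficiently large factor. This factor depends on the unknown constants in the tail condition.

Conditions of this kind, together with an enlargement, also underlie the adaptive results for splines [15], credible bands [17], sieve priors [14], the squared exponential kernel [9] and neural networks [12]. Ray [13] obtains exact coverage for specially shaped sets, again under self-similarity. Pointwise results for deterministic tuning are given in [24].

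We dispense with both the tail condition and the inflation. Our restriction only counts oscillations. Let $Q(x,t)$ be the open axis-parallel cube with centre $x$ and side $t$, and fix an integer $q\geq1$.

**Definition 1** (Oscillation). A function is *$q$-monotone* on an open cube if it is continuous there and each of the distributional derivatives $\partial_1^qf,\dots,\partial_d^qf$ is either nonnegative or nonpositive on the cube. Put
$$\omega_f(t)=1-\operatorname{vol}\{x: Q(x,t)\subset[0,1]^d\text{ and $f$ is $q$-monotone on }Q(x,t)\}.$$
Let $\mathcal F_K$ be the set of all $f$ with $\omega_f(t)\le Kt$ for every $t>0$.

The function $\omega_f$ is nondecreasing, and $\omega_f(t)\ge t\wedge1$. If $d=1$ and $(0,1)$ can be cut into $K$ intervals on each of which $f$ is $q$-monotone, then $f\in\mathcal F_K$. The class $\mathcal F_K$ is closed under multiplication by arbitrary scalars, and its members may have jumps and poles.

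We assume that the design satisfies, for a constant $b$:

- **(D1)** For every $t=2^{-j}$, the fraction of the dyadic cubes of side $t$ that contain fewer than $nt^d/b$ design points is at most $be^{-nt^d/b}$.
- **(D2)** For every $t>0$, at most $bn^2t^d$ pairs $i\neq j$ satisfy $\|x_i-x_j\|_\infty\le t$.

The processes $W^\theta$ are centred and indexed by a set $\mathcal X$ with $[0,1]^d\subset\mathcal X\subset\mathbb R^d$. Write $\|\cdot\|_\theta$ for the norm of the reproducing kernel Hilbert space of $W^\theta$. We assume, for some $s>d/2$ and with constants that are uniform in $\theta$:

- **(P1)** This space consists of the restrictions to $\mathcal X$ of the functions in the Sobolev space $H^s=H^s(\mathbb R^d)$, and $\|u\|_\theta$ is equivalent to the smallest $H^s$-norm of an extension of $u$.
- **(P2)** If $u,v\in H^s$ and $v$ has compact support in $(0,1)^d$, then $\langle u,v\rangle_\theta=\int a_\theta\,\hat u\,\overline{\hat v}\,d\xi$. Here $a_\theta$ is even and $C^1$, with $0\le a_\theta(\xi)\lesssim(1+|\xi|)^{2s}$ and $|\nabla a_\theta(\xi)|\lesssim(1+|\xi|)^{2s-1}$.
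- **(P3)** For every $\eta>0$ there is a finite $\Theta_\eta\subset\Theta$ such that every norm $\|\cdot\|_\theta$ is within a factor $e^{\eta}$ of $\|\cdot\|_{\theta'}$ for some $\theta'\in\Theta_\eta$.

The *bandwidth* and the *effective dimension* belonging to $\lambda$ are
$$h(\lambda)=(cn)^{-1/(2s)}\vee n^{-1/d},\qquad k(\lambda)=h(\lambda)^{-d}.$$
We shall see that $k(\lambda)\asymp\operatorname{tr}S_\lambda$, the usual degrees of freedom of the fit. Let $h_n$ and $k_n$ be the values at $c=c_n$, and put $\hat h=\int h\,d\hat\Pi$. Then $\hat h\le h_n\to0$.

**Theorem 2.** *Assume (D1), (D2) and (P1)–(P3), and let $q>s$. There exist constants $C,\gamma>0$, numbers $\delta_n\to0$, and events $\mathcal E_n$ that involve only the errors and have probability tending to one, with the following property. On $\mathcal E_n$, for both methods, for every function $f$, every $\alpha\in(0,1)$ and every $R\ge1$,*
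$$\operatorname{CF}_n(f,\alpha)\ge1-\alpha-C\Big(\frac1R+\omega_f(R\hat h)\Big)^{\gamma}-\delta_n.\tag{1.2}$$

For $f\in\mathcal F_K$, optimising over $R$ bounds the third term by a multiple of $(K\hat h)^{\gamma/2}$. In dimension one, therefore, the intervals are valid as soon as the degrees of freedom of the fit are many compared with the number of pieces of $f$.

**Corollary 3.** *Under the same conditions, if $K_nh_n\to0$, then for all $\alpha\in(0,1)$ and $\delta>0$,*
$$\inf_{f\in\mathcal F_{K_n}}P_f\big(\operatorname{CF}_n(f,\alpha)\ge1-\alpha-\delta\big)\to1.$$
*In particular this holds for every fixed $K$. It also holds for $K_n=o(n^{1/(2s+d)})$, whatever $c_n$, if the infimum is restricted to functions with $|n^{-1}\sum_if(x_i)u(x_i)|\ge1$, for a fixed $u\in H^s$.*

Neither $K_n$ nor $q$ enters the procedure. The length of the empirical Bayes intervals adapts to the smoothness of $f$ (Theorem 10). For these intervals Theorem 13 gives a converse: if $K_nh_n\to\infty$, or if $q<s$, the coverage fraction can tend to zero, even after inflation by any constant.

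Two known ideas lie behind the theorem. Marginal likelihood undersmooths a fixed, very smooth function [22], a fact used for spline bands in [10]. A shape constraint can replace a norm bound in specially constructed confidence bands [4, 5, 6]. To our knowledge, a uniform guarantee for the unmodified adaptive intervals, with neither a norm bound nor a tail condition, is new.

**Example 4** (Priors and designs). The Matérn process of regularity $s-d/2$ has $a_\theta(\xi)\propto(1+\xi^T\theta\xi)^s$. It satisfies (P1)–(P3) with $\mathcal X=\mathbb R^d$ if the length scale matrix $\theta$ ranges over a compact set of positive definite matrices.

For $d=1$ and integer $s$, the $(s-1)$-fold integral of Brownian motion, plus an independent polynomial of degree $s-1$ with standard normal coefficients, satisfies them with $\mathcal X=[0,1]$ and $a(\xi)=\xi^{2s}$.

Conditions (D1) and (D2) hold for grids, and for every design whose separation and fill distances are both of order $n^{-1/d}$. By Lemma 17, Corollary 3 also holds for a random design with a density bounded away from zero and infinity.

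**Example 5** (Functions). For Brownian motion we may take $q=2$. The intervals are then honest over all functions made of at most $K$ convex or concave pieces.

Every multiple of the indicator of a cube belongs to $\mathcal F_{3d}$. The energy of these functions can sit at arbitrarily high frequencies, which is what a polished tail condition forbids.

For every $q$, the semialgebraic functions of given complexity lie in a single class $\mathcal F_K$. So do the ReLU or sigmoid networks of a given architecture with unrestricted weights (Proposition 12).

Finally, a fixed $f$ that is real analytic outside a closed null set has $\omega_f(t)\to0$ as $t\to0$. By (1.2) its coverage fraction is at least $1-\alpha-o_P(1)$.

### 1.1. Organization of the paper

Section 2 states bounds on the bias and the noise, and deduces the results for the empirical Bayes method. Section 3 treats the hierarchical method. Section 4 concerns the scope and the sharpness of the oscillation condition, and Section 5 is a discussion. The deferred proofs are in Section 6, and the lemmas they use are in Section 7.

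### 1.2. Notation

Constants denoted by $C$ or implied by $\lesssim$ may depend on $d,s,q,b$ and the prior, but not on $n$, $f$, $\lambda$ or $\eta$. Throughout, $n$ is sufficiently large. We often omit $\lambda$ from $S$, $h$ and $k$. We put $m=2s/d>1$ and $\tau=1/(cnh^{2s})$. Thus $\tau=1$ if $c\le n^{m-1}$, and otherwise $\tau=n^{m-1}/c$ and $k=n$.

## 2. Empirical Bayes

For $y\in\mathbb R^n$ put $T_\lambda(y)=y^TS(I-S)y$, which is the square of a seminorm. Let $g$ minimise $\sum_i(y_i-u(x_i))^2+\|u\|_\theta^2/c$ over $u$. The minimum equals $y^T(I-S)y$, and for all $v\in H^s$,
$$\vec g=Sy,\qquad \frac{\|g\|_\theta^2}c=T_\lambda(y),\qquad \sum_i\big((I-S)y\big)_i\,v(x_i)=\frac{\langle g,v\rangle_\theta}c .\tag{2.1}$$
The same quadratic form governs the likelihood, since differentiation gives
$$c\,\frac{\partial L_n}{\partial c}=\operatorname{tr}S-T_\lambda(Y).\tag{2.2}$$

We need three results, all proved in Section 6.

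**Lemma 6.** *Uniformly in $\lambda\in\Lambda_n$:*

(i) $\sum_i1/S_{ii}\lesssim n^2/k$.

(ii) $\operatorname{tr}S\asymp\operatorname{tr}S^2\asymp k$.

(iii) *For $\eta\in(0,1]$ there is a set $B$ of at most $b\eta n$ indices, depending only on $\eta$ and the design, such that whenever $\tau<1$,*
$$\sum_{i\notin B}\big((I-S)y\big)_i^2\lesssim\eta^{1-m}\tau\,T_\lambda(y),\qquad y\in\mathbb R^n.$$

The next proposition is the main step. The quantity $T_\lambda(\vec f)$ gives almost no weight to frequencies far above $1/h$, so in general it does not bound the bias. For a function with few oscillations, however, $T_\lambda(\vec f)\lesssim k$ forces the bias to be *negligible* at most points.

**Proposition 7** (Bias). *Let $q>s$. There is a constant $p\geq1$ with the following property. For every $f$, $\lambda\in\Lambda_n$ and $\eta\in(0,1]$, with $E=1+T_\lambda(\vec f)/k$, there is a set $B$ of indices such that*
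$$\frac{\#B}n\lesssim\big(\eta E+\omega_f(\eta^{-p}h)\big)^{1/2},\qquad\sum_{i\notin B}\big((I-S)\vec f\,\big)_i^2\lesssim\eta Ek .$$

Let $Z_{\lambda,i}=(S\varepsilon)_i/\sqrt{S_{ii}}$. For a probability measure $\Pi$ on $\Lambda_n$ put $F_i(\Pi)=\int\Phi(Z_{\lambda,i})\,d\Pi(\lambda)$, where $\Phi$ is the standard normal distribution function.

**Proposition 8** (Noise). *There are $\delta_n\to0$ such that the following event $\mathcal E_n$ has probability tending to one: for all $\lambda\in\Lambda_n$, all $\Pi$ and all $u\in[0,1/2]$,*
$$|\varepsilon^TS^j\varepsilon-\operatorname{tr}S^j|\le\delta_nk,\qquad j=1,2,\tag{2.3}$$
$$n^{-1}\#\{i:F_i(\Pi)\notin[u,1-u]\}\le2u+\delta_n .\tag{2.4}$$

### 2.1. Coverage of the empirical Bayes intervals

Coverage depends on the choice of hyperparameters through a single inequality.

**Theorem 9** (Coverage). *Let $q>s$. On $\mathcal E_n$, the bound (1.2) holds for every $f$ and every probability measure $\hat\Pi$ on $\Lambda_n$, however it depends on the data, that satisfies*
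$$\int\frac{T_\lambda(Y)}{\operatorname{tr}S_\lambda}\,d\hat\Pi(\lambda)\le2.\tag{2.5}$$

*Proof.* By (2.3), $T_\lambda(\varepsilon)\le\varepsilon^TS\varepsilon\lesssim k$. Since $T_\lambda(\vec f)\le2T_\lambda(Y)+2T_\lambda(\varepsilon)$, condition (2.5) gives
$$\int E\,d\hat\Pi\lesssim1.\tag{2.6}$$
Let $r=(I-S)\vec f$. Proposition 7, the Cauchy–Schwarz inequality and Lemma 6(i) show that
$$\Delta(\lambda):=\frac1n\sum_i\Big(1\wedge\frac{|r_i|}{\sqrt{S_{ii}}}\Big)\lesssim\big(\eta E+\omega_f(\eta^{-p}h)\big)^{1/2}.$$
Take $\eta=R^{-1/(p+1)}$. By Markov's inequality $\hat\Pi(h>\hat h/\eta)\le\eta$. Hence
$$\bar\Delta:=\int\Delta\,d\hat\Pi\lesssim\eta^{1/2}+\omega_f(R\hat h)^{1/2}.$$

The posterior mass to the right of the true value $f(x_i)$ is $\int\Phi(Z_{\lambda,i}-r_i/\sqrt{S_{ii}})\,d\hat\Pi$. The true value is covered exactly when this mass lies in $[\alpha/2,1-\alpha/2]$. The mass differs from $F_i(\hat\Pi)$ by more than $\bar\Delta^{1/2}$ for at most a fraction $\bar\Delta^{1/2}$ of the indices. Apply (2.4) with $u=\alpha/2+\bar\Delta^{1/2}$ to obtain
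$$1-\operatorname{CF}_n(f,\alpha)\le\alpha+3\bar\Delta^{1/2}+\delta_n,$$
an inequality that is trivial if $u>1/2$. This gives (1.2) with $\gamma=1/(4p+4)$. ∎

At a local minimiser in $[c_n,\infty)$ the derivative (2.2) is nonnegative. Thus (2.5) holds, and Theorem 2 follows for the empirical Bayes method.

### 2.2. Length of the empirical Bayes intervals

On $\mathcal E_n$ we have $T_\lambda(\varepsilon)\le\operatorname{tr}S-\operatorname{tr}S^2+2\delta_nk$. By Lemma 6(ii) this is at most $(1-\kappa_0)\operatorname{tr}S$, for a constant $\kappa_0>0$. If $\hat c>c_n$, then $T_{\hat\lambda}(Y)=\operatorname{tr}S_{\hat\lambda}$. The triangle inequality therefore shows that, on $\mathcal E_n$,
$$\hat c=c_n\qquad\text{or}\qquad k(\hat\lambda)\lesssim T_{\hat\lambda}(\vec f).\tag{2.7}$$

**Theorem 10** (Length). *Fix $\alpha\in(0,1)$ and $\beta\in(0,s)$. On $\mathcal E_n$, uniformly over $f$ in a ball of $C^\beta[0,1]^d$, the root mean square length of the empirical Bayes intervals is $O\big(n^{-\beta/(2\beta+d)}+\sqrt{k_n/n}\big)$.*

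*Proof.* Extend $f$ to a compactly supported function in $C^\beta(\mathbb R^d)$. A smooth frequency cut-off at $1/h$ gives a function $u$ with $\|f-u\|_\infty=O(h^\beta)$ and $\|u\|_{H^s}=O(h^{\beta-s})$. Insert $u$ in the minimisation preceding (2.1) and use $1/c\le nh^{2s}$. This gives
$$T_\lambda(\vec f)\le\vec f^{\,T}(I-S)\vec f=O(nh^{2\beta}).$$
By (2.7), $k(\hat\lambda)=O(k_n+n^{d/(2\beta+d)})$. The mean square length is a multiple of $\operatorname{tr}S_{\hat\lambda}/n$. ∎

For $c_n=(\log n)/n$ the second term is negligible, and the first is the minimax rate.

## 3. Hierarchical Bayes

For an arbitrary $f$ we have no concentration result for the posterior distribution of $c$. None is needed, because (2.4) is uniform in $\Pi$ and the likelihood equation holds on average.

**Theorem 11.** *For all sufficiently large $n$, the posterior distribution of $\lambda$ satisfies (2.5) for every $Y\in\mathbb R^n$.*

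*Proof.* Fix $\theta$, and let $\pi_n\propto e^{-L_n/2}\pi$ be the posterior density of $c$ given $\theta$. Put $H(c)=c\,\pi_n(c)/\operatorname{tr}S$. Since $c\,\partial_c\operatorname{tr}S=\operatorname{tr}(S-S^2)\le\operatorname{tr}S$, equation (2.2) gives
$$H'(c)\ge\frac{\pi_n(c)}{\operatorname{tr}S}\Big(\frac{T_\lambda(Y)-\operatorname{tr}S}2-\kappa\Big).$$
The function $H(c)/c$ is nonnegative and integrable, so $H$ tends to zero along some sequence of points tending to infinity. Integrating from $c_n$ to these points, we find
$$\int\frac{T_\lambda(Y)}{\operatorname{tr}S}\,\pi_n(c)\,dc\le1+2\kappa\int\frac{\pi_n(c)}{\operatorname{tr}S}\,dc\le1+\frac C{k_n}.$$
Now average over $\theta$ and use $k_n\to\infty$. ∎

With Theorem 9 this completes the proof of Theorem 2.

*Proof of Corollary 3.* The first assertion follows from (1.2), since $\hat h\le h_n$. For the last one, (2.1), the Sobolev embedding and $1/c\le n$ give
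$$\Big|\frac1n\sum_iy_iu(x_i)\Big|\lesssim\|u\|_{H^s}\big(c\,T_\lambda(y)\big)^{1/2}.\tag{3.1}$$
Taking $y=\vec f$ shows that $cEk$ is bounded away from zero. If $h>n^{-1/d}$, then $ck=h^{-2s-d}/n$, and hence $h=O\big((E/n)^{1/(2s+d)}\big)$. The same bound is trivial if $h=n^{-1/d}$. By (2.6), $\hat h=O(n^{-1/(2s+d)})$ on $\mathcal E_n$, so that again $K_n\hat h\to0$ uniformly. ∎

## 4. On the oscillation condition

### 4.1. Tame families

We use two facts about o-minimal expansions of the real field [19, Chapters 3 and 7]. A definable function is $C^q$ outside a closed definable null set. The sets in a definable family of subsets of $\mathbb R$ have a bounded number of connected components. The semialgebraic sets form such a structure, and so do the sets definable with the exponential function [23]. The latter structure contains the networks of Example 5.

**Proposition 12.** *Let $f_z:[0,1]^d\to\mathbb R$ be functions such that $(z,x)\mapsto f_z(x)$ is definable in an o-minimal expansion of the real field. For every $q$ there is a $K$ such that $f_z\in\mathcal F_K$ for all $z$.*

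*Proof.* Let $N_0$ be the set of points of $[0,1]^d$ that have no neighbourhood in $(0,1)^d$ on which $f_z$ is $C^q$ and the functions $\operatorname{sign}\partial_j^qf_z$ are constant. By the first fact, applied to $f_z$ and to these signs, $N_0$ is a null set. Put
$$N_j=\big(N_{j-1}+[-t/2,t/2]\,e_j\big)\cap[0,1]^d,\qquad j=1,\dots,d,$$
where $e_j$ is the $j$th unit vector. These sets form definable families in $(z,t)$. By the second fact, they meet every axis-parallel line in at most $K_0$ intervals, with $K_0$ independent of $z$ and $t$. Fubini's theorem gives $\operatorname{vol}N_j\le\operatorname{vol}N_{j-1}+K_0t$.

For $x\in[0,1]^d\setminus N_d$ the cube $Q(x,t)$ avoids $N_0$. It therefore lies in $(0,1)^d$, and $f_z$ is $q$-monotone on it. Hence $\omega_{f_z}(t)\le dK_0t$. ∎

### 4.2. Sharpness

We first record two consequences of (D2), valid for $t\ge n^{-1/d}$:
$$\#\{(i,j):\|x_i-x_j\|_\infty\le t\}\lesssim n^2t^d,\qquad\#\{i:x_i\in A\}\lesssim n\,(\operatorname{vol}A^t)^{1/2}.\tag{4.1}$$
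Here $A^t$ is the $t$-neighbourhood of an arbitrary set $A$. The second bound follows from the first by applying the Cauchy–Schwarz inequality to the cubes of a grid of mesh $t$ that meet $A$.

**Theorem 13.** *Consider the empirical Bayes intervals, inflated about their centres by any fixed factor. In each of the following cases there are functions $f_n$ of the stated kind whose coverage fraction tends to zero in probability.*

(i) *$K_nh_n\to\infty$, $K_n=o(n^{1/d})$, and $f_n\in\mathcal F_{K_n}$.*

(ii) *$q<s$, $c_n=(\log n)/n$, and $f_n$ is $q$-monotone on all of $(0,1)^d$.*

*Proof.* We use the familiar device of bumps with random signs. Take $k_*\ge k_n$ and a dyadic $t$ such that $\Gamma=t^{-d}/k_*\to\infty$ and $nt^d\to\infty$. For a dyadic cube $Q$ of side $t$, let $\psi_Q$ be the function $\prod_j(z_j(1-z_j))^{q+1}$ transported from $[0,1]^d$ to $Q$, and extended by zero. Put
$$w=\Gamma^{1/8}(k_*/n)^{1/2}\sum_Q\pm\psi_Q,$$
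where the sum is over the cubes that contain at most $\Gamma^{1/4}nt^d$ design points. By (4.1), only $o(n)$ design points lie in the other cubes or within $o(t)$ of a face. Hence
$$w(x_i)^2\ge\Gamma^{1/8}k_*/n\quad\text{for all but $o(n)$ indices.}\tag{4.2}$$

We have $\vec\psi_Q^{\,T}S\vec\psi_Q\le\|\vec\psi_Q\|^2\sum_{x_i\in Q}S_{ii}$. For independent random signs this gives $\mathrm E\,\vec w^TS\vec w\le\Gamma^{-1/2}\operatorname{tr}S$. Apply this bound for one fixed $\theta$ and the $O(\log\Gamma)$ values of $c$ at which $k=2^jk_*\le2\Gamma^{1/2}k_*$, $j\geq0$. We obtain a choice of signs with $\vec w^TS\vec w=o(k)$ uniformly at these points.

The matrix $S$ increases with $c$, and by (P1) a change of $\theta$ alters it by at most a constant factor in the order of positive definite matrices. For $k>\Gamma^{1/2}k_*$ we can use $\vec w^TS\vec w\le\|\vec w\|^2\le\Gamma^{1/4}k_*$. Thus
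$$\sup_{\lambda\in\Lambda_n}\frac{\vec w^TS\vec w}{k\vee k_*}\to0.\tag{4.3}$$

We shall take $f_n=P+w$ for a polynomial $P$, and show that on $\mathcal E_n$,
$$k(\hat\lambda)\lesssim k_*,\qquad\|S_{\hat\lambda}Y-\vec P\|^2\lesssim k_* .\tag{4.4}$$
This suffices. Coverage at $x_i$ requires that $|w(x_i)|$ be at most $|(S_{\hat\lambda}Y-\vec P)_i|$ plus a fixed multiple of $(S_{\hat\lambda})_{ii}^{1/2}$. The squares of these bounds sum to $O(k_*)$, so by (4.2) only $o(n)$ points are covered.

(i) Take $P=0$ and $k_*=k_n$. The function $w$ is $q$-monotone on every cube that avoids a certain set of $O(1/t)$ axis-parallel hyperplanes. Hence $w\in\mathcal F_{K_n}$ for a suitable $t\asymp1/K_n$. By (4.3) and (2.7), $\hat c=c_n$. Then (4.4) follows from (4.3) and (2.3).

(ii) Take $P(z)=\sum_jz_j^q$, $k_*=n^{d/(2s+d)}$ and $\Gamma\asymp\log n$. Since $q<s$, we have $\|\partial_j^qw\|_\infty\to0$, so $f_n$ is $q$-monotone. Moreover $T_\lambda(\vec P)\le\vec P^T(I-S)\vec P\lesssim1/c$.

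If $k(\hat\lambda)>k_*$, then $\hat c>c_n$ and $1/\hat c\le k_*$, and (2.7) with (4.3) gives $k(\hat\lambda)\lesssim k_*$. So this bound holds in every case. By (2.6) and (4.3) it follows that $T_{\hat\lambda}(\vec P)\lesssim k_*$. The average of $P$ over the design is bounded away from zero by (4.1), so (3.1) gives $1/\hat c\lesssim k_*$. Finally, at $\hat\lambda$,
$$\|SY-\vec P\|^2\lesssim\vec P^T(I-S)\vec P+\vec w^TS\vec w+\varepsilon^TS\varepsilon\lesssim k_*.\qquad∎$$

## 5. Discussion

Theorem 2 concerns the fraction of points covered. It gives no guarantee at a prescribed point and no simultaneous band. Neither can be expected over $\mathcal F_K$, which contains arbitrarily narrow spikes.

The oscillation condition does not contain the polished tail condition. A sample path of the prior is $q$-monotone on no cube, and for such a function (1.2) is empty. The results of [16] and the present ones thus describe two different reasons for coverage.

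Condition (2.5) can be checked from the data. Theorem 9 therefore also applies to cross-validation, or to the risk-based method of [16], whenever the selected value passes this check. We do not claim that it always does. In the empirical Bayes method, $s$ may also be selected from a finite set of values below $q$, by intersecting the events $\mathcal E_n$.

We have not treated an unknown error variance or the boundary case $q=s$, and we have not tried to optimise $\gamma$.

## 6. Technical proofs

We use the following form of the Bramble–Hilbert lemma, which combines [7] with the Sobolev embedding. For $u\in H^s$ and a cube $Q$ of side $t$, there is a polynomial $P$ of degree less than $s$ with
$$\sup_Q|u-P|\lesssim t^{s-d/2}[u]_{s,Q}.\tag{6.1}$$
Here $[u]_{s,Q}$ is the Sobolev–Slobodeckij seminorm on $Q$. By Fubini's theorem, $\int[u]^2_{s,Q(y,t)}\,dy\lesssim t^d\int|\xi|^{2s}|\hat u|^2\,d\xi$.

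### 6.1. Proof of Lemma 6

Fix a smooth $u_0$ with compact support in $Q(0,1)$ and $0\le u_0\le u_0(0)=1$.

(i) The posterior variance has the variational form
$$S_{ii}=\sup_u\frac{u(x_i)^2}{\sum_ju(x_j)^2+\|u\|_\theta^2/c}.$$
For $u=u_0((\cdot-x_i)/h)$ we have $\|u\|_\theta^2/c\lesssim h^{d-2s}/c\le n/k$. Hence $1/S_{ii}\lesssim n/k+\#\{j:\|x_j-x_i\|_\infty\le h\}$. Sum over $i$ and use (4.1).

(ii) By (i) and the Cauchy–Schwarz inequality, $\operatorname{tr}S\gtrsim k$. If $k=n$, the claim follows from $(\operatorname{tr}S)^2/n\le\operatorname{tr}S^2\le\operatorname{tr}S\le n$.

Otherwise $cn=k^m$. Interpolate by polynomials of degree less than $s$ on each of $J$ congruent subcubes of $[0,1]^d$. By (6.1), the error at any point is a linear functional of squared norm $O(J^{1-m})$ on the reproducing kernel Hilbert space. Applied to $W^\theta$, it therefore has variance $O(J^{1-m})$. It follows that the eigenvalues of $U_\theta$ beyond the largest $CJ$ sum to $O(nJ^{1-m})$. Consequently
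$$\operatorname{tr}S\le\min\big\{CJ,\,(CJ\operatorname{tr}S^2)^{1/2}\big\}+Ck^mJ^{1-m}.$$
Taking $J$ to be a sufficiently large multiple of $k$ gives $\operatorname{tr}S\lesssim k\lesssim\operatorname{tr}S^2$.

(iii) Let $t=(\eta/n)^{1/d}$, and let $B$ index the design points that have another design point within distance $t$. By (D2), $\#B\le b\eta n$. With $r=(I-S)y$, put $v=\sum_{i\notin B}r_iu_0((\cdot-x_i)/t)$. The terms have disjoint supports. Interpolation between integer orders gives
$$\|v\|_\theta^2/c\lesssim c^{-1}t^{d-2s}\sum_{i\notin B}r_i^2=\eta^{1-m}\tau\sum_{i\notin B}r_i^2.$$
By (2.1), $\sum_{i\notin B}r_i^2=\langle g,v\rangle_\theta/c\le T_\lambda(y)^{1/2}(\|v\|_\theta^2/c)^{1/2}$. Combining the two bounds proves (iii). ∎

### 6.2. Proof of Proposition 7

Let $\rho\geq2$ be the constant of Lemma 14, which applies because $q>d/2$. We use four scales,
$$A=\eta^{-1},\qquad\ell=A\eta^{-1/s},\qquad L=\ell^{2s}/\eta,\qquad R=\eta^{1-p}.$$
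Since $q>s$, we can fix $p$ so large that, for all small $\eta$,
$$A\le\ell\le L\le R/4,\qquad2\rho R\le\eta^{-p},\qquad\eta^{-1-m/2}L^qR^{s-q}\le\eta .\tag{6.2}$$
We may assume that $\eta$ is small and $\eta^{-p}h<1$, for otherwise $B$ can contain all indices. If $\tau<\eta^m$, the claim follows from Lemma 6(iii). So assume $\tau\ge\eta^m$. Abbreviate $\omega=\omega_f(\eta^{-p}h)$.

*Step 1: rescaling.* Let $g$ be the function in (2.1) for $y=\vec f$, extended to $\mathbb R^d$ by (P1), and let $r=f-g$. Put $N=nh^d\ge1$, and replace every function $u$ by $\sqrt N\,u(h\,\cdot)$, keeping its name. The open unit cube becomes $\mathcal D=(0,1/h)^d$, of volume $k$. Define
$$\mu=\frac1N\sum_i\delta_{x_i/h},\qquad\mathfrak a(u,v)=\int a\,\hat u\,\overline{\hat v}\,d\xi,\qquad|u|_s^2=\int(h+|\xi|)^{2s}|\hat u|^2\,d\xi,$$
where $a(\xi)=h^{2s}a_\theta(\xi/h)$. The measure $\mu$ has mass $k$. By (P2), $0\le a\lesssim(h+|\xi|)^{2s}$ and $|\nabla a|\lesssim(h+|\xi|)^{2s-1}$. With $G=|g|_s$, the relations (2.1) become
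$$\tau G^2\lesssim Ek,\qquad\int rv\,d\mu=\tau\,\mathfrak a(g,v),\tag{6.3}$$
for all $v\in H^s$ with compact support in $\mathcal D$. We shall construct a function $0\le\chi\le1$ with
$$\int(1-\chi)\,d\mu\lesssim k(\eta E+\omega)^{1/2},\qquad\int\chi r^2\,d\mu\lesssim\eta Ek.\tag{6.4}$$
The proposition then holds with $B=\{i:\chi(x_i/h)<1/2\}$.

Consider the rescaled dyadic cubes with side in $(A/16,A/8]$. Call one *sparse* if its $\mu$-measure is less than its volume divided by $b$. Let $\mathcal G(t)$ be the set of $y$ such that $Q(y,t)$ lies in $\mathcal D$, contains no sparse cube, and is a cube on which $f$ is $q$-monotone.

For $y\in\mathcal G(t)$, every subcube $Q$ of $Q(y,t)$ of side at least $A/4$ has $\mu(Q)\gtrsim\operatorname{vol}Q$. Also $Q(y,t-t')\subset\mathcal G(t')$ for $t'<t$. By (D1),
$$\operatorname{vol}\big(\mathcal D\setminus\mathcal G(2\rho R)\big)\lesssim k\big(\omega+R^de^{-A^d/C}\big)\lesssim k(\omega+\eta).\tag{6.5}$$

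*Step 2: the fit controls $f$ locally.* We claim that for $A\le t\le R$ there is a function $V_t\geq0$ with $\|V_t\|_2\lesssim t^sG$ and the following property. For each $y\in\mathcal G(\rho t)$ there is a polynomial $P$ of degree less than $s$ with
$$|f-P|+|r|\lesssim V_t(y)\quad\text{on }Q(y,t).\tag{6.6}$$

Let $\psi\ge0$ be smooth, compactly supported in $Q(0,1/2)$, and equal to one on $Q(0,1/4)$. Put $\psi_z=\psi((\cdot-z)/t)$ and $e(z)=t^{-d}|\mathfrak a(g,\psi_z)|$. By Plancherel's theorem,
$$\|e\|_2^2\lesssim\int a(\xi)^2|\hat\psi(t\xi)|^2|\hat g(\xi)|^2\,d\xi\lesssim G^2.$$
Define
$$V_t(y)=t^{s-d/2}[g]_{s,Q(y,\rho t)}+\sum_{j\in\mathbb Z^d,\ \|j\|_\infty\le\rho}e(y+tj/2).$$
Then $\|V_t\|_2\lesssim t^sG$. Given $y\in\mathcal G(\rho t)$, choose $P$ by (6.1), so that $|g-P|\lesssim V_t(y)$ on $Q(y,\rho t)$.

Every cube of side $t$ in $Q(y,\rho t)$ contains a cube $Q(z,t/2)$ with $z=y+tj/2$. We have $\int\psi_z\,d\mu\gtrsim t^d$. By (6.3), the mean of $r$ with respect to $\psi_z\,d\mu$ is therefore $O(e(z))$. Being continuous, $r$ takes this mean value somewhere in $Q(z,t/2)$, and at that point $|f-P|\lesssim V_t(y)$. As $\deg P<q$, the function $f-P$ is $q$-monotone on $Q(y,\rho t)$. Lemma 14 now gives (6.6).

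*Step 3: $f$ is nearly polynomial on most cubes of side $2L$.* Let $\nu=\sum_j|\partial_j^qf|$, a measure on the union of the cubes on which $f$ is $q$-monotone. For $y\in\mathcal G(\rho R)$, test $\partial_j^qf=\partial_j^q(f-P)$ against a nonnegative bump supported in $Q(y,R)$. Since this derivative has one sign, (6.6) gives
$$\nu\big(Q(y,R/2)\big)\lesssim R^{d-q}V_R(y).$$
Let $\Omega$ be the union of the cubes $Q(y,2\rho L)$ over $y\in\mathcal G(2\rho R)$. For $z\in\Omega$ we have $Q(z,R/2)\subset\mathcal G(\rho R)$. Integrating the last display over $\mathcal G(\rho R)$ therefore yields
$$\nu(\Omega)\lesssim R^{-q}\int_{\mathcal D}V_R\lesssim R^{s-q}G\sqrt k\lesssim R^{s-q}\eta^{-m/2}Ek .$$
Define
$$\mathcal A=\big\{y\in\mathcal G(2\rho R):L^{q-d}\,\nu(Q(y,2\rho L))\le\eta\big\}.$$
By Markov's inequality, $\mathcal G(2\rho R)\setminus\mathcal A$ has volume $O(\eta^{-1}L^q\nu(\Omega))$. With (6.2) and (6.5) this gives
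$$\operatorname{vol}(\mathcal D\setminus\mathcal A)\lesssim k(\eta E+\omega).\tag{6.7}$$

Let $\mathcal P$ be the space of polynomials of degree less than $q$ in each variable. For $y\in\mathcal A$ and $Q=Q(y,2\rho L)$, there is $P\in\mathcal P$ with $\int_Q|f-P|\lesssim L^q\nu(Q)$. In dimension one this is Taylor's formula. In general it follows by telescoping the $d$ one-variable orthogonal projections onto polynomials, which are bounded on $L^1(Q)$.

Every subcube of $Q$ of side $2L$ thus contains a point where $|f-P|\lesssim\eta$. By Lemma 14, $|f-P|\lesssim\eta$ on $Q(y,2L)$.

Let $\phi_1$ be a smooth product kernel with compact support in $Q(0,1)$, whose factors have integral one and vanishing moments of orders $1,\dots,q-1$. Put $\phi=\ell^{-d}\phi_1(\cdot/\ell)$. Convolution with $\phi$ reproduces $\mathcal P$. Hence
$$|f-\phi*f|\lesssim\eta\quad\text{on }Q(y,L),\qquad y\in\mathcal A.\tag{6.8}$$

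*Step 4: the cut-off.* Let $\vartheta$ be smooth with compact support in $Q(0,1)$ and $\int\vartheta^2=1$. Put
$$\vartheta_y=L^{-d/2}\vartheta\big((\cdot-y)/L\big),\qquad\chi=\int_{\mathcal A}\vartheta_y^2\,dy.\tag{6.9}$$
Then $0\le\chi\le1$, and the derivatives of $\chi$ of order $j$ are $O(L^{-j})$. The support of $\chi$ is a compact subset of $\mathcal D$, on which (6.8) holds.

Let $M(y)=\int\vartheta_y^2\,d\mu$. Then $\int(1-\chi)\,d\mu=\int_{\mathbb R^d\setminus\mathcal A}M$. The first bound in (4.1) gives $\int M^2\lesssim k$. Outside $\mathcal D$, the function $M$ is nonzero only on a set of volume $O(kLh)=O(k\omega)$. The first inequality in (6.4) now follows from (6.7) and the Cauchy–Schwarz inequality.

*Step 5: the energy estimate.* We use $v=\chi(\phi*f-g)$ as test function in (6.3). It can be written as
$$v=\chi D-\chi w,\qquad D=\phi*\big(r\,1_{\mathcal G(\rho A)}\big),\qquad w=g-\phi*g,$$
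because $Q(y,2L)\subset\mathcal G(\rho A)$ for $y\in\mathcal A$. Accordingly,
$$\mathfrak a(g,v)=\mathfrak a(g,\chi D)-\mathfrak a(\phi*g,\chi w)-\mathfrak a(w,\chi w).\tag{6.10}$$

For the first term, (6.6) with $t=A$ gives $\|r1_{\mathcal G(\rho A)}\|_2\lesssim A^sG$. The derivatives of $\chi D$ of order $j$ therefore have $L^2$-norm $O(\ell^{-j}A^sG)$. Since $h\le1/\ell$, we get $|\chi D|_s\lesssim\ell^{-s}A^sG=\eta G$. Thus $|\mathfrak a(g,\chi D)|\lesssim\eta G^2$.

For the second term, write $\chi w=\chi D-\chi r+\chi(f-\phi*f)$. This shows that $\|\chi w\|_2\lesssim A^sG+\sqrt k$. Moreover $\|a\,\widehat{\phi*g}\|_2\lesssim\ell^{-s}G$, because $\hat\phi_1$ decays rapidly. Hence $|\mathfrak a(\phi*g,\chi w)|\lesssim\eta(G^2+k)$.

For the third term, the moment conditions give $|\hat w(\xi)|\lesssim(1\wedge|\ell\xi|^q)\,|\hat g(\xi)|$, and so $\|w\|_{H^s}\lesssim\ell^sG$. By Lemma 15,
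$$-\mathfrak a(w,\chi w)\le CL^{-1}\ell^{2s}G^2=C\eta G^2.$$

Thus (6.10) is at most $C\eta(G^2+k)$. By (6.3) and (6.8),
$$\int\chi r^2\,d\mu=\tau\,\mathfrak a(g,v)+\int\chi r\,(f-\phi*f)\,d\mu\le C\eta Ek+C\eta\Big(k\int\chi r^2\,d\mu\Big)^{1/2}.$$
This implies the second inequality in (6.4). ∎

### 6.3. Proof of Proposition 8

Fix a small $\eta>0$. It suffices to prove that (2.3) and (2.4), with $\delta_n$ replaced by $C\eta^{1/4}$, hold with probability tending to one. We use standard concentration inequalities for Gaussian quadratic forms and Lipschitz functions [2]. Note that $k_n\ge(\log n)^{1/m}$, so that $k_n/\log\log n\to\infty$.

Write $Z_\lambda=M_\lambda\varepsilon$, where $M_\lambda=\operatorname{diag}(S_{ii}^{-1/2})S$. The rows of $M_\lambda$ have norm at most one, because $S^2\le S$. By Lemma 6(i),
$$n^{-1}\|M_\lambda y\|_1\lesssim\|Sy\|/\sqrt k\le\|y\|/\sqrt{k_n}.\tag{6.11}$$

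*The range $\tau\ge\eta^m$.* Here $c\le\eta^{-m}n^{m-1}$. Take a grid of mesh $\eta$ in $\log c$ over this range, combined with $\Theta_\eta$. It has $O(\log n)$ points. At each of them, $|\varepsilon^TS^j\varepsilon-\operatorname{tr}S^j|$ exceeds $\eta k$ with probability at most $2e^{-\eta^2k_n/C}$. We may therefore assume that this happens at no grid point.

For every $\lambda$ in the range there is a grid point $\lambda'$ such that $cU_\theta$ lies between $e^{-3\eta}c'U_{\theta'}$ and $e^{3\eta}c'U_{\theta'}$. Write $S'=S_{\lambda'}$. Operator monotonicity of $X\mapsto X(I+X)^{-1}$ gives $e^{-3\eta}S'\le S\le e^{3\eta}S'$. Hence $S-S'=S'^{1/2}XS'^{1/2}$ for a matrix $X$ of norm $O(\eta)$. It follows that
$$\|(S-S')\varepsilon\|^2\lesssim\eta^2\,\varepsilon^TS'\varepsilon,\qquad|\varepsilon^T(S^j-S'^j)\varepsilon|\lesssim\eta\,\varepsilon^TS'\varepsilon,\quad j=1,2.$$
Taking expectations also gives $|\operatorname{tr}(S^j-S'^j)|\lesssim\eta k$. This proves (2.3) in the present range. Since $S_{ii}/S'_{ii}=1+O(\eta)$, Lemma 6(i) and (6.11) further show that $n^{-1}\|Z_\lambda-Z_{\lambda'}\|_1\lesssim\eta$.

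*The range $\tau<\eta^m$.* Here $k=n$. Apply Lemma 6(iii) to $\varepsilon$ and to the unit vectors. For a fixed set $B$ of $O(\eta n)$ indices,
$$\sum_{i\notin B}\big((S\varepsilon)_i-\varepsilon_i\big)^2\lesssim\eta\|\varepsilon\|^2,\qquad1-S_{ii}\lesssim\sqrt\eta\quad(i\notin B).$$
By the law of large numbers and $S^2\le S\le I$, all the quantities $\varepsilon^TS^j\varepsilon$ and $\operatorname{tr}S^j$ equal $n(1+O(\sqrt\eta))$, with probability tending to one. This gives (2.3). It also follows that $n^{-1}\sum_i|\Phi(Z_{\lambda,i})-\Phi(\varepsilon_i)|\lesssim\sqrt\eta$.

*Mixtures.* Let $\mathcal M$ consist of the identity matrix and the matrices $M_{\lambda'}$ at the grid points. We have shown that every vector $(F_i(\Pi))$ is within $C\sqrt\eta$, in the norm $n^{-1}\|\cdot\|_1$, of a convex combination of the vectors $(\Phi((M\varepsilon)_i))$, $M\in\mathcal M$.

Following Maurey's sampling argument, draw $J=\lceil1/\eta\rceil$ matrices independently according to the weights of this combination. The expected error of their average is at most $J^{-1/2}$. Hence there are $M_1,\dots,M_J\in\mathcal M$ such that
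$$\frac1n\sum_i|F_i(\Pi)-\bar F_i|\lesssim\sqrt\eta,\qquad\bar F_i=\frac1J\sum_{j=1}^J\Phi\big((M_j\varepsilon)_i\big).$$

Let $\zeta=\eta^{1/4}$. It suffices to treat values of $u$ that are multiples of $\zeta$. Let $\psi_u(x)$ equal one if $x\wedge(1-x)\le u$, equal zero if $x\wedge(1-x)\ge u+\zeta$, and be linear in $x\wedge(1-x)$ in between. The left side of (2.4) is at most $n^{-1}\sum_i\psi_u(\bar F_i)+C\zeta$.

For fixed $u$ and $M_1,\dots,M_J$, the average $n^{-1}\sum_i\psi_u(\bar F_i)$ has mean at most $2u+2\zeta$, by Lemma 16. By (6.11) it is a Lipschitz function of $\varepsilon$ with constant $C/(\zeta\sqrt{k_n})$. It thus exceeds its mean by $\zeta$ with probability at most $e^{-\eta k_n/C}$. There are $O((\log n)^J)$ choices of $u$ and $M_1,\dots,M_J$, so a union bound completes the proof. ∎

## 7. Technical results

The first lemma says that a $q$-monotone function cannot hide between the points of a net. Its proof requires some care, because the points need not be aligned with the axes and no a priori bound on $f$ is available.

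**Lemma 14.** *Let $d=1$ or $q\ge2$. There are constants $\rho\ge2$ and $C$, depending only on $d$ and $q$, with the following property. Suppose that $f$ is $q$-monotone on $Q(y,\rho t)$, and that every open subcube of side $t$ contains a point where $|f|\le M$. Then $|f|\le CM$ on $Q(y,t)$.*

*Proof.* We may take $y=0$ and $t=M=1$. It suffices to bound $|f(0)|$, since we can then translate and increase $\rho$ by one. By mollification, the divided differences of order $q$ along lines parallel to a given axis all have the same sign. We use only this property and continuity. Both are inherited by restrictions to axis-parallel hyperplanes.

Consider first a function $u$ of one variable whose divided differences of order $q$ have one sign. Take points $z_1<\dots<z_q<x<z_{q+1}$. Interpolate $u$ at $z_1,\dots,z_q$, and also at $z_2,\dots,z_{q+1}$. By Newton's formula, the two interpolation errors at $x$ have opposite signs. So $u(x)$ lies between the two interpolants, and
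$$|u(x)|\le C\max_j|u(z_j)|,\tag{7.1}$$
where $C$ depends only on $q$ and an upper bound for $(z_{q+1}-z_1)/\min_j(z_{j+1}-z_j)$. This proves the lemma for $d=1$.

Now let $d\ge2$, and let $\rho'$ be the constant in dimension $d-1$. Take $a\ge2d\rho'$, put $\rho=10a$, and let $X=1+\sup_{[-a,a]^d}|f|$, which is finite. The constants below do not depend on $a$.

Suppose that $|f|\lesssim X$ on a box $\prod_l[-a_l,a_l]$ with $a/2\le a_l\le3a$. Every unit cube in the cross-section $\prod_{l\ge2}[-a_l,a_l]$ contains a point $z$ such that $|f(x',z)|\le1$ for some $x'\in(4a,4a+1)$. Apply (7.1) to $f(\cdot,z)$, with $q$ equally spaced nodes in $[-a/2,-a/4]$ and the node $x'$. This gives $|f(x,z)|\lesssim X$ for $0\le x\le3a$.

For each such $x$, the induction hypothesis now applies to $f(x,\cdot)$. Negative $x$ are treated symmetrically. Thus $|f|\lesssim X$ on the box in which $a_1$ is replaced by $3a$ and every other $a_l$ by $a_l-\rho'$.

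Start from $[-a,a]^d$ and perform this extension once in each direction. We obtain $|f|\lesssim X$ on $[-2a,2a]^d$.

Let $u$ be the restriction of $f$ to an axis-parallel line through $[-a,a]^d$, and let $|x|\le a$. The function $z\mapsto(u(z)-u(x))/(z-x)$ has divided differences of order $q-1\ge1$ of one sign. It is $O(X/a)$ for $3a/2\le|z|\le2a$. By (7.1) it is also $O(X/a)$ for $|z|\le a$. So $f$ has Lipschitz constant $O(X/a)$ on $[-a,a]^d$.

Every point of this cube is within distance one of a point of the cube where $|f|\le1$. Hence $X\le2+CX/a$. For a sufficiently large constant $a$ this gives $X\le4$. ∎

The next lemma is a variant of the IMS localisation formula of spectral theory.

**Lemma 15.** *Let $\mathfrak a(u,v)=\int a\,\hat u\,\overline{\hat v}\,d\xi$, where $a\ge0$ is even and $a(\xi)+|\nabla a(\xi)|\lesssim(1+|\xi|)^{2s}$. Let $\chi$ be given by (6.9), for any $L\ge1$ and any measurable $\mathcal A$. Then $\mathfrak a(w,\chi w)\ge-CL^{-1}\|w\|_{H^s}^2$ for all real $w\in H^s$.*

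*Proof.* Let $\mathsf A$ be the Fourier multiplier with symbol $a$, and let $\mathsf K_y=\mathsf A\vartheta_y-\vartheta_y\mathsf A$. Then
$$\mathfrak a(w,\chi w)=\int_{\mathcal A}\mathfrak a(\vartheta_yw,\vartheta_yw)\,dy-\int_{\mathcal A}\langle\mathsf K_yw,\vartheta_yw\rangle\,dy,$$
where the bracket is the duality between $H^{-s}$ and $H^s$. The first integral is nonnegative.

Write $\langle\xi\rangle=1+|\xi|$. Plancherel's theorem in the variable $y$ gives
$$\int\|\mathsf K_yw\|_{H^{-s}}^2\,dy\asymp\iint\frac{|a(\xi+\zeta)-a(\xi)|^2}{\langle\xi+\zeta\rangle^{2s}}\,L^d|\hat\vartheta(L\zeta)|^2\,|\hat w(\xi)|^2\,d\zeta\,d\xi .$$
By the mean value theorem and Peetre's inequality,
$$|a(\xi+\zeta)-a(\xi)|\lesssim|\zeta|\,\langle\zeta\rangle^{2s}\langle\xi\rangle^s\langle\xi+\zeta\rangle^s.$$
The double integral is therefore $O(L^{-2}\|w\|_{H^s}^2)$. The same computation shows that $\int\|\vartheta_yw\|_{H^s}^2\,dy\lesssim\|w\|_{H^s}^2$. The lemma follows from the Cauchy–Schwarz inequality. ∎

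Averaging dependent $p$-values costs a factor two in general [20]. The following lemma shows that nothing is lost for jointly Gaussian statistics. The use of $\Phi^{-1}$ in its proof is familiar from Bakry and Ledoux [1].

**Lemma 16.** *Let $v_1,\dots,v_J$ be vectors of norm at most one, and let $F=J^{-1}\sum_j\Phi(v_j^T\varepsilon)$. Then $P(F<u)=P(F>1-u)\le u$ for $u\in[0,1/2]$.*

*Proof.* The function $\mathcal I=\Phi'\circ\Phi^{-1}$ is concave. Hence
$$\|\nabla F\|\le\frac1J\sum_j\mathcal I\big(\Phi(v_j^T\varepsilon)\big)\le\mathcal I(F).$$
So $\Phi^{-1}(F)$ is a 1-Lipschitz function of $\varepsilon$. It is odd, and thus symmetrically distributed with median zero. The Gaussian isoperimetric inequality [2] gives $P(\Phi^{-1}(F)>z)\le1-\Phi(z)$ for $z\ge0$. ∎

**Lemma 17.** *Let $x_1,\dots,x_n$ be independent draws from a density on $[0,1]^d$ that is bounded away from zero and infinity. The probability that (D1) and (D2) hold tends to one as $b\to\infty$, uniformly in $n$.*

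*Proof.* For large $b$, condition (D1) is trivial if $nt^d\le1$. Otherwise a given cube has too few points with probability at most $e^{-nt^d/C}$, by Chernoff's bound. Markov's inequality, summed over dyadic $t$, shows that (D1) fails with probability $O(1/b)$.

Put $v=n^2t^d$. The number of pairs in (D2) has mean $O(v)$ and variance $O(v+v^2/n)$. Choose a dyadic $t_0$ with $n^2t_0^d\asymp b^{-1/2}$. With probability $1-O(b^{-1/2})$ there is no pair within distance $t_0$. For dyadic $t\in(t_0,1]$, Chebyshev's inequality shows that the count exceeds $2^{-d}bv$ with probability $O(b^{-2}(1/v+1/n))$. These bounds sum to $O(b^{-3/2})$. The remaining values of $t$ follow by monotonicity. ∎

All bounds in this paper depend on the design only through $b$. Conditioning on the design and letting $b\to\infty$ therefore extends Corollary 3 to these random designs.
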